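\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\title{Vertex Cover with Advice via a Random Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the two guarantees of Pedrosa and Silva (2026) for minimum Vertex Cover with advice about a fixed optimum.
  For every sufficiently small fixed $\varepsilon>0$, a randomized polynomial-time algorithm achieves expected approximation ratio at most
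  \[
    2-(2-o(1))\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}
  \]
  under Partial Predictions, where each true label is revealed with probability $\varepsilon$, and at most
  \[
    2-(1-o(1))\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}
  \]
  under Noisy Predictions, where each vertex has one label of bias $\varepsilon$.

  One algorithm handles both models.
  It builds a random matching without reading the advice, and then uses the advice to choose one endpoint of each matched edge.
  The only tail bound in the analysis is Chebyshev's inequality, so pairwise independent predictions suffice.
  This answers a question of Pedrosa and Silva.
\end{abstract}

\section{Introduction}

Weak predictions about an optimal solution can help an algorithm pass a worst-case approximation threshold.
Cohen-Addad~et~al.~\cite{CdGLP24} showed this for Max Cut with pairwise independent predictions, considering both \emph{Partial Predictions} and \emph{Noisy Predictions}.
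Ghoshal, Makarychev, and Makarychev~\cite{GMM25} developed such models independently for constraint satisfaction problems.

For minimum Vertex Cover the threshold is $2$: a maximal matching attains it, and Khot and Regev~\cite{KR08} ruled out every smaller constant under the Unique Games Conjecture.
Aamand~et~al.~\cite{ACGSW25} obtained ratio $2-\Omega(\log\log(1/\varepsilon)/\log(1/\varepsilon))$ when every edge supplies fresh predictions for its two endpoints.
Pedrosa and Silva~\cite[Theorems~12 and~15]{PS26} then obtained the ratios
\[
  2-(2-o(1))\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}
  \qquad\text{and}\qquad
  2-(1-o(1))\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}
\]
for Partial and Noisy Predictions, respectively, with at most one label per vertex.
They treat the two models separately.
In the noisy case their algorithm deletes vertices according to the advice, so the surviving graph is correlated with the labels.
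To control this, they split each label into $O(\log n)$ signs, work through a decreasing sequence of degree thresholds, compute the conditional law of the signs at each threshold, and sum Hoeffding bounds over all thresholds.
They ask whether mutual independence of the labels can be weakened.

Theorems~\ref{thm:partial} and~\ref{thm:noisy} below prove both ratios by a single argument, assuming only pairwise independence.
While some vertex has degree at least a threshold $\Delta$, we match it to a \emph{random} neighbor and delete both.
The advice plays no part in this process, so there is no correlation to control.
If the resulting matching is small, we can afford to take all its vertices and run Halperin's algorithm~\cite{Halperin02} on the bounded-degree remainder.
If it is large, we use the advice to take one endpoint of each matched edge, which belongs to the optimum with probability at least $3/4$.
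This saves enough that an ordinary $2$-approximation can finish the cover.

Several ingredients come from earlier work.
Reducing to Halperin's algorithm is the strategy of~\cite{ACGSW25,PS26}, and we charge the selected vertices to the optimum as in~\cite{PS26}.
Deciding between a vertex and its neighbors by a threshold on the neighbors' labels is also from~\cite{PS26}, and estimating neighborhoods by Chebyshev's inequality is from~\cite{CdGLP24}.
Selecting a set that lies mostly in an optimum and completing it by a $2$-approximation is the method of Karpinski and Zelikovsky~\cite{KZ97} and Imamura and Iwama~\cite{II05} for dense graphs; see also~\cite{CKSV10}.
Related random local choices appear in Pitt's algorithm~\cite{Pitt85} and in the randomized branching of Kulik and Shachnai~\cite{KS20}.
What we add is the advice-free random matching, together with the trade-off between its two completions.

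\subsection{Models and notation}

Logarithms are to base two.
The input is a graph $G=(V,E)$ with $n$ vertices, listed in a fixed order.
We write $\OPT(G)$ for the minimum size of a vertex cover and $G-X$ for the graph obtained by deleting $X\subseteq V$.
Let $C^*$ be an arbitrary fixed minimum cover, unknown to the algorithm, and put $k^*:=|C^*|$ and $I^*:=V\setminus C^*$.
Every neighbor of a vertex of $I^*$ lies in $C^*$.
The true label $x_v^*$ is $1$ for $v\in C^*$ and $-1$ for $v\in I^*$.

In both models, $\varepsilon\in(0,1]$ is a known constant and the advice is a random vector $y=(y_v)_{v\in V}$.

\begin{definition}[Partial Predictions]
  \label{def:partial}
  The coordinates of $y$ are pairwise independent.
  Each $y_v$ equals $x_v^*$ with probability $\varepsilon$, and otherwise equals $0$, meaning that $v$ is not revealed.
\end{definition}

\begin{definition}[Noisy Predictions]
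  \label{def:noisy}
  The coordinates of $y$ are pairwise independent.
  Each $y_v$ equals $x_v^*$ with probability $(1+\varepsilon)/2$, and otherwise equals $-x_v^*$.
\end{definition}

The models of~\cite{PS26} are the special cases with mutually independent coordinates.
The algorithm's coins are independent of $y$, and expectations are over both.
All $o(1)$ terms in our guarantees depend only on $\varepsilon$ and vanish as $\varepsilon\to0$.

\section{General Framework}

We use two subroutines, neither of which takes advice.
The first, $\mathcal A$, returns the endpoints of a maximal matching, which form a cover of at most twice the minimum size.
The second is Halperin's algorithm~\cite{Halperin02}, in the same form as in~\cite{PS26}.
For each sufficiently large $\Delta$, it is a randomized polynomial-time algorithm $\mathcal B_\Delta$ that, on any graph $H$ of maximum degree at most $\Delta$, outputs a vertex cover with
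\begin{equation}
  \label{eq:halperin}
  \E[|\mathcal B_\Delta(H)|]\le(2-\delta_\Delta)\OPT(H),
  \qquad\text{where}\qquad
  \delta_\Delta=(2-o(1))\frac{\log\log\Delta}{\log\Delta}\in(0,1)
\end{equation}
and the $o(1)$ term vanishes as $\Delta\to\infty$.

In this section, $y\in\{-1,0,1\}^V$ is any random vector with pairwise independent coordinates such that, for a known constant $q>0$,
\begin{equation}
  \label{eq:moments}
  \E[y_v]=\varepsilon x_v^*
  \qquad\text{and}\qquad
  \E[y_v^2]\le q
  \qquad\text{for all }v\in V.
\end{equation}
Write $y(N):=\sum_{u\in N}y_u$.
Let $\Delta$ be the least power of two with $\Delta\ge64q/\varepsilon^2$, and assume that it is large enough for \eqref{eq:halperin}.

\subsection{Preprocessing}

\begin{algorithm}
  \label{alg:main}
  On input $G$ and $y$:
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
    \item in rounds $i=1,2,\ldots$, as long as the current graph has a vertex of degree at least $\Delta$, let $v_i$ be the first such vertex and $N_i$ the set of its first $\Delta$ current neighbors, draw $u_i\in N_i$ uniformly at random, and delete $v_i$ and $u_i$;
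    \item let $m$ be the number of rounds and, for $1\le i\le m$, set
          \[
            w_i:=
            \begin{cases}
              u_i & \text{if } y(N_i)\ge\frac34\varepsilon\Delta, \\
              v_i & \text{otherwise;}
            \end{cases}
          \]
    \item with $U:=\{v_1,u_1,\ldots,v_m,u_m\}$ and $W:=\{w_1,\ldots,w_m\}$, compute
          \[
            C_1:=U\cup\mathcal B_\Delta(G-U)
            \qquad\text{and}\qquad
            C_2:=W\cup\mathcal A(G-W);
          \]
    \item output the smaller of $C_1$ and $C_2$, denoted $\widehat C$.
  \end{enumerate}
\end{algorithm}

The edges $v_iu_i$ form a matching, and $G-U$ has maximum degree below $\Delta$.
Each of $C_1$ and $C_2$ consists of a vertex set together with a cover of the rest of the graph, so $\widehat C$ is always a vertex cover.
The running time is polynomial: there are at most $n/2$ rounds, each using $\log\Delta$ fair coins, and step~(2) compares integers with the constant $\lceil\frac34\varepsilon\Delta\rceil$.

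The sets $N_i$ may overlap, so the same label may be read many times.
This does no harm, because we analyze each round separately and then add expectations.

\begin{lemma}
  \label{lem:endpoint}
  $\E[|W\cap C^*|]\ge\frac34\E[m]$.
\end{lemma}

\begin{proof}
  Fix $i\ge1$ and condition on the choices made in step~(1) before round $i$.
  They determine whether round $i$ takes place.
  Suppose that it does; then they also determine $v_i$ and $N_i$.
  Since step~(1) never reads the advice, the conditioning leaves the distribution of $y$ unchanged, and $u_i$ is uniform on $N_i$.

  Let $p:=|N_i\cap I^*|/\Delta$.
  By \eqref{eq:moments} and pairwise independence, $y(N_i)$ has mean $(1-2p)\varepsilon\Delta$ and variance at most $q\Delta$.
  Chebyshev's inequality gives
  \begin{equation}
    \label{eq:chebyshev}
    \Prb\Bigl[\,\bigl|y(N_i)-(1-2p)\varepsilon\Delta\bigr|\ge\tfrac14\varepsilon\Delta\Bigr]
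    \le\frac{16q}{\varepsilon^2\Delta}\le\frac14.
  \end{equation}
  In each of the following cases, $w_i\in I^*$ has probability at most $1/4$.
  \begin{itemize}[itemsep=2pt,topsep=2pt]
    \item If $v_i\in I^*$, then $N_i\subseteq C^*$ and $p=0$.
          So $w_i\in I^*$ requires $y(N_i)<\frac34\varepsilon\Delta$, while the mean is $\varepsilon\Delta$, and \eqref{eq:chebyshev} applies.
    \item If $v_i\in C^*$ and $p>1/4$, then $w_i\in I^*$ requires $y(N_i)\ge\frac34\varepsilon\Delta$, while the mean is below $\frac12\varepsilon\Delta$, and \eqref{eq:chebyshev} applies.
    \item If $v_i\in C^*$ and $p\le1/4$, then $w_i\in I^*$ requires $u_i\in I^*$, which has probability $p$.
  \end{itemize}
  Removing the conditioning, we get $\Prb[m\ge i\text{ and }w_i\in C^*]\ge\frac34\Prb[m\ge i]$.
  The vertices $w_i$ lie on disjoint edges and are therefore distinct, so summing over $i\ge1$ proves the lemma.
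\end{proof}

\subsection{Approximation guarantee}

\begin{theorem}
  \label{thm:general}
  Under \eqref{eq:moments}, Algorithm~\ref{alg:main} satisfies
  \[
    \E[|\widehat C|]\le(2-\delta_\Delta+2\delta_\Delta^2)\,k^*.
  \]
\end{theorem}

\begin{proof}
  Write $\delta:=\delta_\Delta$ and $\mu:=\E[m]$.
  For every $X\subseteq V$, the set $C^*\setminus X$ covers $G-X$, so $\OPT(G-X)\le k^*-|X\cap C^*|$.

  We have $|U|=2m$, and $|U\cap C^*|\ge m$ because $C^*$ meets every matched edge.
  Applying \eqref{eq:halperin} for each outcome of step~(1) and averaging gives
  \begin{equation}
    \label{eq:first}
    \E[|C_1|]\le2\mu+(2-\delta)(k^*-\mu)=(2-\delta)k^*+\delta\mu.
  \end{equation}
  Since $|W|=m$ and $\mathcal A$ is a $2$-approximation, Lemma~\ref{lem:endpoint} gives
  \begin{equation}
    \label{eq:second}
    \E[|C_2|]\le\mu+2\bigl(k^*-\tfrac34\mu\bigr)=2k^*-\tfrac12\mu.
  \end{equation}
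  Both bounds apply to $\E[|\widehat C|]$.
  If $\mu\le2\delta k^*$, then \eqref{eq:first} is at most $(2-\delta+2\delta^2)k^*$.
  Otherwise, \eqref{eq:second} is at most $(2-\delta)k^*$.
\end{proof}

To apply the theorem, suppose that $\Delta=\Theta(\varepsilon^{-c})$ for a constant $c>0$.
Then \eqref{eq:halperin} is available for all sufficiently small $\varepsilon$, and
\[
  \log\Delta=c\log(1/\varepsilon)+O(1),
  \qquad
  \log\log\Delta=\log\log(1/\varepsilon)+O(1).
\]
Since $\delta_\Delta\to0$, we have $2\delta_\Delta^2=o(\delta_\Delta)$, and hence
\begin{equation}
  \label{eq:asymptotic}
  \delta_\Delta-2\delta_\Delta^2
  =\Bigl(\frac2c-o(1)\Bigr)\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}.
\end{equation}

\section{Partial Predictions}

\begin{theorem}
  \label{thm:partial}
  Let $\varepsilon>0$ be fixed and sufficiently small.
  Under Partial Predictions, Algorithm~\ref{alg:main} with $q=\varepsilon$ runs in polynomial time, always returns a vertex cover, and satisfies, for every $G$ and every choice of $C^*$,
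  \[
    \E[|\widehat C|]\le
    \left(2-(2-o(1))\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\right)\OPT(G).
  \]
\end{theorem}

\begin{proof}
  Definition~\ref{def:partial} gives $\E[y_v]=\varepsilon x_v^*$ and $\E[y_v^2]=\varepsilon$.
  Thus \eqref{eq:moments} holds with $q=\varepsilon$, and $\Delta=\Theta(\varepsilon^{-1})$.
  Apply Theorem~\ref{thm:general} and \eqref{eq:asymptotic} with $c=1$.
\end{proof}

\section{Noisy Predictions}

\begin{theorem}
  \label{thm:noisy}
  Let $\varepsilon>0$ be fixed and sufficiently small.
  Under Noisy Predictions, Algorithm~\ref{alg:main} with $q=1$ runs in polynomial time, always returns a vertex cover, and satisfies, for every $G$ and every choice of $C^*$,
  \[
    \E[|\widehat C|]\le
    \left(2-(1-o(1))\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\right)\OPT(G).
  \]
\end{theorem}

\begin{proof}
  Definition~\ref{def:noisy} gives $\E[y_v]=\varepsilon x_v^*$ and $\E[y_v^2]=1$.
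  Thus \eqref{eq:moments} holds with $q=1$, and $\Delta=\Theta(\varepsilon^{-2})$.
  Apply Theorem~\ref{thm:general} and \eqref{eq:asymptotic} with $c=2$.
\end{proof}

\section{Conclusion}

Both guarantees of Pedrosa and Silva~\cite{PS26} follow from one random matching and one application of Chebyshev's inequality.
The two models enter only through the second moment of a label, which explains the leading coefficients $2$ and $1$.
Each decision needs to be correct only with constant probability.
As a result, the degree threshold for Noisy Predictions drops from $\Theta(\varepsilon^{-2}\log(1/\varepsilon))$ to $\Theta(\varepsilon^{-2})$, and the guarantees extend to the pairwise independent setting of Cohen-Addad~et~al.~\cite{CdGLP24}.

We do not settle the other question raised in~\cite{PS26}, namely whether these leading coefficients are optimal.

\paragraph{AI methodologies.}
The argument and the text were produced by Claude, an AI model.

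\end{document}
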